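\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tT}{\widetilde{\mathbb{T}}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{On Ribet's isogeny at the Eisenstein prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J^{pq}$ be the Jacobian of the Shimura curve of discriminant $pq$. For
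$p=2,3,5,7,13$, Ogg predicted the kernel of an isogeny $J_0(pq)^\new\to J^{pq}$.
We decide, for all these $p$ and all $q$, whether the prediction holds at the
Eisenstein maximal ideal of residue characteristic $2$. The answer is given by
quadratic residue symbols. We also prove that $J^{65}$ and $J^{91}$ are the
quotients of $J_0(65)$ and $J_0(91)$ by cuspidal subgroups of orders $7$ and $14$.
This completes the proof of Ogg's conjecture at the levels without oldforms.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\neq q$ be primes and $N=pq$. Write $J=J_0(N)$, let $A$ be the new quotient
of $J$, and let $B=J^N$ be the Jacobian of the Shimura curve of discriminant $N$.
By a theorem of Ribet \cite{R80}, there are isogenies $A\to B$ defined over $\Q$.
We call them \emph{Ribet isogenies}. Let $\cC\subset A(\Q)$ be the image of the
cuspidal divisor group, and let $M$ be the numerator of $(q+1)/12$. Ogg's conjecture
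\cite{Ogg}, as formulated in \cite{KP20}, says that some Ribet isogeny has as its
kernel a subgroup of $\cC$ isomorphic to
\begin{equation}\label{eqOgg}
\Z/M\quad (p=2,3,5),\qquad \Z/2M\quad (p=7),\qquad \Z/7\oplus\Z/M\quad (p=13).
\end{equation}

When $\dim B\leq 3$, isogenies with cuspidal kernel have been found by explicit
calculation; see \cite{GoRo,GM}. Yoo \cite{Yoo} showed, under congruence
conditions, that certain cuspidal subgroups of odd order lie in the kernel of every
Ribet isogeny. Klosin and Papikian \cite{KP20} gave counterexamples to
\eqref{eqOgg}, caused by non-Eisenstein congruences with oldforms.

Ogg himself expressed confidence only in the case $A=J$, that is, for
$p,q\in\{2,3,5,7,13\}$. Two of these levels have $\dim B>3$, namely $65$ and $91$.
For $N=65$, the main theorem of \cite{KP18} gives a Ribet isogeny whose kernel has
the predicted odd part. The $2$-primary part, where the Hecke algebra is not
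Gorenstein, is left open both there and in \cite{KP20}. We settle both levels.

\begin{thm}\label{thmA}
There are Ribet isogenies $J_0(65)\to J^{65}$ and $J_0(91)\to J^{91}$ whose kernels
are cuspidal and cyclic of orders $7$ and $14$, respectively. Consequently, Ogg's
conjecture holds whenever $J_0(pq)$ has no old part.
\end{thm}

The $2$-primary part of this theorem is a case of a general result. Let $\T$ be the
Hecke algebra of $A$, generated by $U_p$, $U_q$ and the $T_s$ for primes $s\nmid N$.
It also acts on $B$, and Ribet isogenies are $\T$-equivariant; cf.\
\cite[Cor.~2.4]{Helm}. Put
$$
\fm=(2,\ U_p-1,\ U_q-1,\ T_s-s-1 : s\nmid N).
$$
For a prime $r$, let $m_r$ be the largest power of $2$ dividing the numerator of
$(r+1)/12$, so $m_r=1$ unless $r\equiv 7\pmod 8$. Ogg's conjecture implies that the
$\fm$-primary part $\ker(\pi)_\fm$ has order $m_pm_q$ for some Ribet isogeny $\pi$.

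For odd $N$, call a prime $r\mid N$ \emph{exceptional} if both $2$ and $N/r$ are
squares modulo $r$. Call $N$ \emph{exceptional} if it is odd and has an exceptional
prime divisor.

\begin{thm}\label{thmB}
Assume that $p$ and $q$ are not both $\equiv1\pmod 8$.
\begin{itemize}
\item[(i)] If $N$ is not exceptional, then the least order of $\ker(\pi)_\fm$ for a
Ribet isogeny $\pi$ is $m_pm_q$. It is attained with $\ker(\pi)_\fm$ a cyclic
subgroup of $\cC$.
\item[(ii)] If $N$ is exceptional, then $\#\ker(\pi)_\fm\geq 4m_pm_q$ for every
Ribet isogeny $\pi$.
\item[(iii)] If $p\equiv q\equiv 3\pmod 4$, then the $2$-primary part of $\cC$ is
$\Z/2m_p\oplus\Z/2m_q$, and it equals $\ker(\pi)_\fm$ for some Ribet isogeny $\pi$.
So in this case the bound in \textup{(ii)} is sharp.
\end{itemize}
\end{thm}

The theorem covers every level in \eqref{eqOgg}. At $\fm$, Ogg's prediction is
always correct for $p=2$. For $p=3,5,13$ it fails exactly when $q$ splits completely
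in $\Q(\sqrt2,\sqrt p)$, which happens for a set of primes of density $1/4$. For
$p=7$ the density is $5/8$. The smallest exceptional level is $69$. The isogeny
found there in \cite{GM} has degree $8$ rather than $2$ (see \cite[Table~1]{Yoo}),
in agreement with (ii) and (iii).

The idea of the proof is that the $\fm$-adic Tate modules of $A$ and $B$ are direct
sums of two pieces defined locally at two different primes. This reduces their
comparison to a comparison of monodromy pairings at $q$. For $A$, the decomposition
comes from Fourier expansions. We transfer it to $B$ by means of an isogeny
invariant (Lemma \ref{lemIndex}).

\begin{rem}
Helm \cite{Helm} compares $A$ and $B$ through character groups away from the
Eisenstein ideals, and \cite{KP20} applies this to Ogg's conjecture. The interplay
of the toric and multiplicative parts at prime level goes back to Mazur
\cite{Mazur}; see also \cite{CE}. Monodromy pairings on modular and Shimura curves
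are compared, for a different purpose, in \cite{RT}.

We do not treat $p\equiv q\equiv1\pmod 8$, which lies outside Ogg's range. We also
do not determine the exact minimum in (ii) when $p$ or $q$ is $\equiv1\pmod4$.
\end{rem}

\section{N\'eron models}\label{sNeron}

Fix a prime $\ell$. Unless stated otherwise, $\ell=2$. Let $C$ be a Hecke-stable
subquotient of the Jacobian of a modular or Shimura curve of square-free conductor
dividing $\ell N$, and let $\hat C$ be its dual. \emph{Tate modules, character
groups and component groups are always completed at the ideal}
$$
\fe=(\ell,\ T_s-s-1: s\nmid \ell N).
$$
Let $L(C)$ be the Tate module. Its simple subquotients as a $G_\Q$-module are
$\Z/\ell$ and $\mu_\ell$. We fix a generator of $\Z_\ell(1)$ and a decomposition
group $D_r$ for each prime $r$, and we write $M^*=\Hom(M,\Z_\ell)$.

Let $M_r(C)$ and $\Phi_r(C)$ be the character group and the component group of $C$
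at $r$. The following facts are in \cite{SGA7}. The torus defines a saturated
submodule $L_r(C)=M_r(C)^*$ of $L(C)$. Dually, there is a surjection
$\iota_r\colon L(C)\to M_r(\hat C)$. The monodromy pairing gives an exact sequence
$$
0\to M_r(\hat C)\to M_r(C)^*\to\Phi_r(C)\to 0.
$$
The composite $\nu_r\colon L(C)\to M_r(\hat C)\to L_r(C)$ has square zero and
commutes with homomorphisms of abelian varieties. All this is valid also for
$r=\ell$. Put
$$
C^{(r)}=L_r(C)\otimes\Q_\ell/\Z_\ell\subset C[\fe^\infty].
$$
If $r\neq\ell$, then the image of inertia at $r$ is $1+\Z_\ell\nu_r$, and $C^{(r)}$
consists of the points of $C[\fe^\infty]$ which are unramified at $r$ and reduce
into the torus. We call $C$ \emph{toric at $r$} if $L_r(C)$ has half the rank of
$L(C)$. In that case $\ker\iota_r=L_r(C)$. Both $A$ and $B$ are toric at $p$ and
$q$. The group $D_r$ acts on $L_r(C)$ by the cyclotomic character times the
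unramified character sending Frobenius to $U_r$, and $U_r^2=1$ on $L_r(C)$.

Suppose $C$ has good reduction at $\ell$. A group scheme of order $\ell$ over
$\Z_\ell$ is \'etale or multiplicative, so $C[\fe^\infty]$ is ordinary. Let
$C^{(\mu)}$ be its multiplicative part and $L_\mu(C)\subset L(C)$ the corresponding
submodule, which has half the rank. The action of $D_\ell$ on $L(C)/L_\mu(C)$ is
unramified, and Frobenius acts as the unit root of $x^2-T_\ell x+\ell$ in
$\Z_\ell[T_\ell]$. In particular, $T_\ell-1$ is topologically nilpotent. On
$L_\mu(C)$, the group $D_\ell$ acts by the inverse of this character times the
cyclotomic character.

For $\ell=2$, the group $G_\Q$ acts on $L(C)$ through a pro-$2$ group. A proper
closed subgroup of such a group lies in an open subgroup of index $2$. This gives
the following principle.
\begin{itemize}
\item[(G)] If a point of $C[\fe^\infty]$ or a submodule of $L(C)$ is not fixed by
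$G_\Q$, then its stabilizer fixes a quadratic field. This field is unramified at the
odd primes of good reduction of $C$.
\end{itemize}

For $C$ toric at $q$, put
$$
X(C)=\nu_qL(C)\cong M_q(\hat C),\qquad Y(C)=L_q(C),
$$
so that $Y(C)/X(C)=\Phi_q(C)$. Let $u\in\{\mu,p\}$, and assume that $L_u(C)$ has
half the rank. We call $C$ \emph{$u$-split} if $L(C)=L_u(C)\oplus L_q(C)$, or
equivalently if $C^{(u)}\cap C^{(q)}=0$. Then $\nu_q$ identifies $L_u(C)$ with
$X(C)$. The annihilators of $L_u(C)$ and $L_q(C)$ under the Weil pairing are
$L_u(\hat C)$ and $L_q(\hat C)$. Hence $C$ is $u$-split if and only if $\hat C$ is.

\begin{lem}\label{lemRigid}
Assume $A$ and $B$ are both $u$-split. Let $\alpha\colon Y(A)\to Y(B)$ be an
injective Hecke-equivariant map with $\alpha X(A)\subset X(B)$. Then there is a
Ribet isogeny whose kernel has $\fe$-primary part
$$
\bigl(\alpha^{-1}X(B)/X(A)\bigr)\oplus\bigl(\alpha^{-1}Y(B)/Y(A)\bigr)
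\subset A^{(u)}\oplus A^{(q)},
$$
where $\alpha^{-1}$ is taken after tensoring with $\Q$.
\end{lem}

\begin{proof}
Identify $L(A)\otimes\Q$ with $L(B)\otimes\Q$ by some Ribet isogeny. Since
$Y(A)\otimes\Q$ is free of rank one over $\T_\fe\otimes\Q$, the map $\alpha$ is
multiplication by a unit of this algebra. This unit commutes with $\nu_q$, so it
sends $L_u(A)$ into $L_u(B)$. Thus $\alpha L(A)\subset L(B)$, and
$\alpha^{-1}L(B)/L(A)$ is the displayed group. Now $\Hom(A,B)\otimes\Z_\ell$ is
saturated in the group of homomorphisms of Tate modules, so
$\alpha\in\Hom(A,B)_\fe$. Any isogeny sufficiently close to $\alpha$ will do.
\end{proof}

Let $C$ be toric at $q$ and let $r\neq q$ be a prime. Define the possibly infinite
numbers
$$
\delta_r(C)=\#\bigl(C^{(r)}\cap C^{(q)}\bigr),\qquad
\Theta_r(C)=[L_r(C):\nu_r\nu_qL_r(C)].
$$
The second depends only on the determinant of $\nu_r\nu_q$ on $L_r(C)\otimes\Q$.
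Hence it is invariant under isogeny and multiplicative in products. For a lattice
$M$ with a non-degenerate integral pairing, put $\disc M=[M^*:M]$.

\begin{lem}\label{lemIndex}
If $C$ is the Jacobian of one of our curves and is toric at $q$, then
$$
\Theta_r(C)=\delta_r(C)^2\cdot\disc M_r(C)\cdot\disc M_q(C)^{r\text{-}\new}.
$$
\end{lem}

\begin{proof}
The map $\iota_q$ sends $L_r$ into the $r$-new sublattice $M_q^{r\text{-}\new}$,
which is saturated and has the same rank as $L_r$. Since $\ker\iota_q=L_q$, the
index of the image is $\delta_r$. The map $\iota_r\nu_q\colon L_r\to M_r=L_r^*$ is,
up to sign, the pull-back by $\iota_q$ of the monodromy pairing at $q$. So its
cokernel has order $\delta_r^2\disc M_q^{r\text{-}\new}$. It remains to compose with
$M_r\to M_r^*=L_r$.
\end{proof}

\section{Modular Jacobian}\label{sMod}

Let $n$ be square-free and $r\mid n$ a prime. The group $M_r(J_0(n))$ is the
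completion of the group of degree zero divisors on the set $S$ of supersingular
points of $X_0(n/r)$ in characteristic $r$; see \cite[\S3]{R90}. The monodromy
pairing is diagonal, with weights $w(z)=\frac12\#\mathrm{Aut}(z)$. The operator
$U_r$ acts as the Frobenius permutation of $S$, and the Atkin--Lehner involutions
$W_s$, $s\neq r$, also permute $S$. We regard $M_r^*$ as functions on $S$ modulo
constants. The \emph{mass} is
$$
\sum_{z\in S}\frac1{w(z)}=\frac{r-1}{12}\prod_{s\mid (n/r)}(s+1).
$$
The full component group has order equal to the mass times $\prod_z w(z)$. It is
killed by $T_s-s-1$ for $s\nmid n$ \cite[Thm.~3.12]{R90}, so $\Phi_r$ is its whole
$\ell$-primary part. If no weight is divisible by $\ell$, then
\begin{equation}\label{eqPhi}
\Phi_r(J_0(n))\xrightarrow{\ \sim\ }\Z_\ell/(\text{mass}),\qquad
f\mapsto\sum_z f(z)/w(z).
\end{equation}
In that case $U_r$ and the $W_s$, $s\ne r$, act trivially on $\Phi_r$, and the
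cuspidal divisor
$$
c_r=(\infty)-(W_r\infty)
$$
specializes to a generator. At the primes other than $r$, the divisor $c_r$ always
specializes into the identity component. All weights are odd if $r\equiv1\pmod4$, or
if $n/r$ has a prime factor $\equiv3\pmod4$.

We use two more results of Ribet, \cite[Thm.~3.15]{R90} and \cite[Thm.~4.1]{R90}.
\begin{itemize}
\item[(R1)] For a prime $s\nmid n$, the degeneracy map
$M_r(J_0(sn))\to M_r(J_0(n))^2$ is surjective.
\item[(R2)] Let $J_0^N(n)$ be the Jacobian of the Shimura curve of discriminant $N$
and level $n$ prime to $N$. There is a Hecke-equivariant isometry
$$M_q(J_0^N(n))\cong M_p(J_0(Nn))^{q\text{-}\new},$$
and likewise with $p$ and $q$ interchanged.
\end{itemize}

Let $\ell=2$. By Mazur \cite[II.9.7, II.14]{Mazur}, for a prime $r$ we have
$L(J_0(r))\neq0$ if and only if $r\equiv1\pmod 8$. For odd $n$, the completed Hecke
algebra of $J_0(n)$ is zero or local with residue field $\F_2$. Indeed, $T_2-1$ is
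topologically nilpotent, $U_r^2=1$ on $r$-new forms, and $U_r^2-T_rU_r+r=0$ on
$r$-old forms. We denote its maximal ideal also by $\fm$. For the same reasons
$\T_\fe=\T_\fm$ for every $N$.

For odd $N$, the group $J(\overline\F_2)[2]\otimes\overline\F_2$ embeds into the
differentials on $X_0(N)$ in characteristic $2$, where an eigenform is determined up
to a scalar by its eigenvalues. Hence, as in \cite[II.14.7--8]{Mazur},
\begin{equation}\label{eqMult}
\dim_{\F_2}\bigl(J[\fm^\infty]/J^{(\mu)}\bigr)[\fm]\leq1 .
\end{equation}
By the Weil pairing twisted by $W_N$, it follows that $L_\mu(J)$ is a cyclic Hecke
module.

The next proposition is a form of the theorems of Mazur \cite{Mazur} (prime level)
and Vatsal \cite{Vatsal} (odd order) on multiplicative subgroups. To include
$\ell=2$, we deduce it from the theorem of Calegari, Dimitrov and Tang \cite{CDT}: a
modular form for a finite index subgroup of $\mathrm{SL}_2(\Z)$ with Fourier
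coefficients in $\Z$ is modular for a congruence subgroup. No novelty is claimed for
this deduction.

\begin{prop}\label{propMu}
Let $\ell$ be any prime, $C=J_0(n)$, and $r\neq\ell$ a prime dividing $n$. Let
$u=\mu$ if $\ell\nmid n$, and $u=\ell$ if $\ell\mid n$. Then $C^{(u)}\cap C^{(r)}$
contains no $G_\Q$-submodule isomorphic to $\mu_\ell$.
\end{prop}

\begin{proof}
Such a submodule $H$ defines a geometrically connected \'etale $\Z/\ell$-torsor
$Z\to X_0(n)$ over $\Q$, trivial over the cusp $\infty$. Let $\cU$ be the smooth
$\Z$-scheme obtained from the Deligne--Rapoport model by removing the components of
fibres which do not meet the section $\infty$.

The torsor extends to $\cU$. Over $\Z_\ell$, the hypothesis gives a homomorphism
from $\mu_\ell$ to $\Pic^0$ of the Deligne--Rapoport model, and this defines a
$\Z/\ell$-torsor trivial along $\infty$ \cite[Prop.~6.2.1]{Raynaud}. At any other
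prime the cover is tame. By Abhyankar's lemma, ramification along the fibre would
give ramification on the section $\infty$, and there is none.

Therefore $Z$ is trivial over the completion $\Z[[e^{2\pi i\tau}]]$ of $\cU$ along
$\infty$. So the functions on $Z$ with poles only above $\infty$ have Fourier
expansions with bounded denominators. Multiplying them by powers of $\Delta$ and
applying \cite{CDT}, we see that $Z$ corresponds to a congruence subgroup
$\Gamma\subset\Gamma_0(n)$. Since $\Gamma$ contains all parabolic elements of
$\Gamma_0(n)$, it contains $\Gamma(n)$ by \cite{Wohlfahrt}, hence also
$\Gamma_1(n)$.

The moduli space of pairs $(E,\mu_n\hookrightarrow E)$ is a smooth model of $Y_1(n)$
over $\Z$ which maps to $\cU$. Its fibres are geometrically irreducible, by the
irreducibility of Igusa curves \cite[Ch.~12]{KM}. It follows that $Z$ remains
connected over $\cU_{\overline\F_r}$. But $H\subset C^{(r)}$ means that the line
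bundles defining $Z$ are trivial on each component in characteristic $r$. This is a
contradiction.
\end{proof}

\begin{prop}\label{propTrans}
Let $\ell=2$, except where indicated.
\begin{itemize}
\item[(i)] For odd $q$, the Jacobian $J_0(q)$ is $\mu$-split. If $N$ is odd and $p$
is not exceptional, then $J^{(\mu)}\cap J^{(q)}=0$. In that case
$\iota_q\colon L_\mu(J)\to M_q(J)$ is surjective and $M_q(J)$ is cyclic. The same
holds with $p$ and $q$ interchanged.
\item[(ii)] If $N$ is even or $p\equiv3\pmod4$, then $J^{(p)}\cap J^{(q)}=0$.
\item[(iii)] Assume either that $\ell=2$, $p\equiv5\pmod8$ and $q$ is odd, or that
$(\ell,p,q)=(3,7,13)$. Then $C^{(\ell)}\cap C^{(q)}=0$ for $C=J_0(\ell N)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\ell=2$, and suppose the intersection in question is non-zero. It is
Hecke-stable. So it contains a point $x$ of order $2$ fixed by the two Hecke
operators through which the two decomposition groups act. At odd level we choose $x$
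killed by $\fm$. Then $x$ is fixed by both decomposition groups. By (G), either $x$
is rational, or $\Q(x)$ contains a quadratic field $F$ in which both primes split.

In (i) and (iii), the field $F$ is unramified outside $p$. For $J_0(q)$ it is
unramified at $p$ too, which is impossible. In the other cases
$F=\Q(\sqrt{\pm p})$, and $2$ and $q$ are squares modulo $p$, contrary to the
assumptions. In (ii) with $N$ even, $F$ would be unramified at all finite primes. So
in all these cases $x$ is rational, which contradicts Proposition \ref{propMu}. The
surjectivity in (i) is dual to the injectivity of
$J^{(q)}\to J[\fm^\infty]/J^{(\mu)}$, and $L_\mu(J)$ is cyclic.

Now consider (ii) with $N$ odd. Here $F$ is $\Q(i)$ or $\Q(\sqrt{\pm2})$. The first
is excluded since $p\equiv3\pmod4$. Over the maximal unramified extension of $\Z_2$,
the $2$-torsion of $J[\fm^\infty]$ is an extension of a power of $\Z/2$ by a power
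of $\mu_2$. By Kummer theory it is split by square roots of units, which excludes
$\Q(\sqrt{\pm2})$. So $x$ is rational. By Proposition \ref{propMu} and
\eqref{eqMult}, the group $J(\Q)\cap J^{(p)}[\fm]$ has at most one non-zero element.
It therefore suffices to find an element of this group outside $J^{(q)}$.

Put $h(\tau)=\eta(\tau)/\eta(q\tau)$ and $k=(q-1)(p^2-1)/16$. The eta quotient
$(h(\tau)/h(p\tau)^p)^3$ is a function on $X_0(N)$ with divisor $2kc_q$. Thus
$y=kc_q$ is a rational point killed by $2$ and by all $T_s-s-1$. Since $k$ is
non-zero in $\Z_2/\frac{(p+1)(q-1)}{12}$, formula \eqref{eqPhi} shows that
$y\notin J^{(q)}$.

At $p$, the image of $c_q$ in the abelian part $J_0(q)^2$ of the reduction is
$((\infty)-(0),\,0)$. Its order divides $(q-1)/2$, hence divides $k$. So
$y\in J^{(p)}$, and $U_py=y$ because $y$ is rational. Finally, $U_q=-W_q$ on
$J[\fm^\infty]$ because $L(J_0(p))=0$, so $U_qy=y$. Thus $y$ is the required
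element.

It remains to treat $(\ell,p,q)=(3,7,13)$. Let $x$ be a point of order $3$ in the
intersection which is an eigenvector of $U_3$ and $U_{13}$. The line
$\langle x\rangle$ is stable under $D_3$ and $D_{13}$, and is ramified at $3$. If it
is $G_\Q$-stable, it is $\mu_3$, contrary to Proposition \ref{propMu}. Suppose it is
not. On the $3$-torsion of $C[\fe^\infty]$, the group $G_\Q$ acts through an
extension of $\mathrm{Gal}(\Q(\mu_3)/\Q)$ by a $3$-group. Such a group is
supersolvable, so the stabilizer of the line lies in a subgroup of prime index. This
index is $3$, since the stabilizer contains $D_3$.

We obtain a cyclic or pure cubic field, unramified outside $3\cdot7\cdot13$, which
embeds in $\Q_3$ and in $\Q_{13}$. It must be $\Q(\mu_7)^+$ or $\Q(\sqrt[3]7)$. But
$3$ is inert in the first field, and $7$ is not a cube modulo $9$.
\end{proof}

\begin{prop}\label{propNoncyclic}
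If $p\equiv\pm3\pmod8$, $q\equiv1\pmod8$, and $p$ is a square modulo $q$, then
$M_p(J)$ is not a cyclic Hecke module.
\end{prop}

\begin{proof}
Let $\Sigma$ be the $2$-primary part of the Shimura subgroup of $J_0(q)$. It is of
$\mu$-type and has order $\#\Phi_q(J_0(q))$ \cite[II.11]{Mazur}. Since $J_0(q)$ is
$\mu$-split, $\Sigma$ is the kernel of $\nu_q$ on $J_0(q)^{(\mu)}$. Hence
$C=J_0(q)/\Sigma$ is $\mu$-split, and $\nu_q\colon C^{(\mu)}\to C^{(q)}$ is
bijective. Thus
$$
C[\fm]=H\oplus\nu_qH,\qquad H=C^{(\mu)}[\fm]\neq0.
$$
By the Eichler--Shimura relation, every element of $G_\Q$ acts on $C[\fm]$ with
square $1$. So the action is abelian, and in particular it commutes with $\nu_q$. As
$D_2$ acts trivially on $H$, it acts trivially on $C[\fm]$. Therefore $C[\fm]$ is
constant over $\Q(\sqrt q)$, and a Frobenius element $F$ at $p$ acts trivially on
it.

Let $V=pF^{-1}$ be the Verschiebung on $J_0(q)[2^\infty]$. It is trivial on $\Sigma$
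and on $C[\fm]$. If $x\in J_0(q)$ lies above $C[\fm]$, then $(1+V)x\in\Sigma$, so
$(1-V^2)x=0$. Let $\pi_1,\pi_2$ be the degeneracy maps, and put
$j(x)=\pi_1^*x-\pi_2^*Vx\in J$. The image of $j(x)$ in the abelian part of the
reduction at $p$ is $(x-V^2x,\,Vx-Vx)=0$. So $j(x)\in J^{(p)}$.

The kernel of $J_0(q)^2\to J$ is the antidiagonal Shimura subgroup
\cite[Thm.~4.3]{R84}. Hence $j$ embeds $C[\fm]$ into $J^{(p)}$. It commutes with
$F$, $U_q$ and the $T_s$, $s\nmid N$, and $F=pU_p$ on $J^{(p)}$. So
$\dim J^{(p)}[\fm]\geq2$, and this space is dual to $M_p(J)/\fm M_p(J)$.
\end{proof}

\section{Jacobian of the Shimura curve}\label{sShim}

We first prove a counterpart of Proposition \ref{propMu} for $B$. The method is to
add $\ell$ to the level, which turns a multiplicative subgroup into a toric one.

\begin{prop}\label{propMuB}
Assume either that $\ell=2$, $p\equiv5\pmod8$ and $q\equiv1\pmod4$, or that
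$(\ell,p,q)=(3,7,13)$. Then $B^{(\mu)}\cap B^{(q)}$ contains no $G_\Q$-submodule
isomorphic to $\mu_\ell$.
\end{prop}

\begin{proof}
We have $L(J_0(\ell p))=0$. For $\ell=3$, this holds because $T_2=-1$ on $J_0(21)$.
For $\ell=2$, a newform contributing to $L(J_0(2p))$ would have level $2p$, so its
$2$-adic representation would be reducible on $D_2$. Since $2$ is inert in
$\Q(\sqrt p)$, it would be reducible on $G_\Q$ by (G), which is impossible.

For $C=J_0(q)$, $J$, $B$, let $C'=J_0(\ell q)$, $J_0(\ell N)$, $J_0^N(\ell)$,
respectively. By the previous paragraph, all six are toric at $q$. Let $\pi_1,\pi_2$
be the degeneracy maps, and consider
$$
M_q(C)^2\xrightarrow{\pi^*}M_q(C')\xrightarrow{\pi_*}M_q(C)^2,\qquad
\pi_*\pi^*=\begin{pmatrix}\ell+1&T_\ell\\T_\ell&\ell+1\end{pmatrix}.
$$
Let $d(C)$ be the order of the cokernel of $\pi_*\pi^*$, which is finite by the Weil
bound. Let $\kappa$ be the order of the cokernel of $\pi_*$. The maps $\pi^*$ and
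$\pi_*$ are adjoint, and $\ker\pi_*$ is the $\ell$-new part. The orthogonal sum of
$\ker\pi_*$ and $\pi^*M_q(C)^2$ has index $d(C)/\kappa$ in $M_q(C')$, and the second
summand has discriminant $d(C)(\disc M_q(C))^2$. Hence
\begin{equation}\label{eqDisc}
\disc M_q(C')^{\ell\text{-}\new}
=\frac{d(C)\,\disc M_q(C')}{\kappa^2\,(\disc M_q(C))^2}.
\end{equation}
For $J_0(q)$ and $J$ we have $\kappa=1$ by (R1). The same formula holds for
$M_p(J')\to M_p(J)^2$, again with $\kappa=1$. By (R2), its other terms agree with
those of \eqref{eqDisc} for $B$. So $\kappa=1$ for $B$ too. Dually,
\begin{equation}\label{eqIhara}
(\pi_1^*,\pi_2^*)\colon B^{(q)}\times B^{(q)}\to B'^{(q)}\quad\text{is injective.}
\end{equation}

As $p\equiv q\equiv1\pmod{2\ell}$, no weight in characteristic $p$ or $q$ is
divisible by $\ell$. Thus $\disc M_q(C')=\disc M_q(C)$ by \eqref{eqPhi} and (R2).
Lemma \ref{lemIndex} now gives
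$$
\Theta_\ell(C')=\delta_\ell(C')^2\,d(C)\,\rho(C),\qquad
\rho(C):=\#\Phi_\ell(C')/\#\Phi_q(C).
$$
Up to $\ell$-adic units, the values are as follows.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
C&\#\Phi_\ell(C')&\#\Phi_q(C)&\rho(C)\\ \hline
J_0(q)&\ell\,\frac{q+1}{12}&\frac{q-1}{12}&\ell\,\frac{q+1}{q-1}\\
J&\ell^2\,\frac{(p+1)(q+1)}{12}&\frac{(p+1)(q-1)}{12}&\ell^2\,\frac{q+1}{q-1}\\
B&\frac{(p-1)(q-1)}{12}&\frac{(p-1)(q+1)}{12}&\frac{q-1}{q+1}
\end{array}
$$
We justify the column $\#\Phi_\ell(C')$. The supersingular curve $E$ in
characteristic $\ell$ has $\mathrm{Aut}(E)/\pm1$ equal to $A_4$ for $\ell=2$ and to
$S_3$ for $\ell=3$. This group acts on level structures with cyclic stabilizers. A
subgroup of order $\ell$ fixes two structures of level $q$ and four of level $N$,
and its normalizer permutes them in pairs. So the weight $\ell$ occurs once in the
first row and twice in the second, and the other weights are prime to $\ell$.

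In the third row, the fibre at $\ell$ consists of two copies of the Shimura curve of
level $1$, crossing at the supersingular points \cite{Buzzard}. These points, with
their weights, correspond to the ideal classes of a maximal order in the definite
quaternion algebra of discriminant $\ell N$ \cite{R89}. The mass is
$(\ell-1)(p-1)(q-1)/12$. The weights are prime to $\ell$ because $p$ splits in
$\Q(\mu_{2\ell})$, so \eqref{eqPhi} applies here as well.

The table shows that $\rho(J)=\rho(J_0(q))^2\rho(B)$. Up to factors with $L=0$, the
variety $J$ is isogenous to $J_0(q)^2\times B$, and $J'$ is isogenous to
$J_0(\ell q)^2\times B'$. So $d$ and $\Theta_\ell$ satisfy the same relation as
$\rho$, and therefore
$$
\delta_\ell(J')=\delta_\ell(J_0(\ell q))^2\,\delta_\ell(B').
$$
The left side is $1$ by Proposition \ref{propTrans}(iii); in particular, all the
quantities above are finite. We conclude that $B'^{(\ell)}\cap B'^{(q)}=0$.

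Now suppose $H\cong\mu_\ell$ lies in $B^{(\mu)}\cap B^{(q)}$. It extends to
$\mu_\ell$ over $\Z_\ell$. In characteristic $\ell$, the composite of
$\pi_1^*-\pi_2^*$ with the projection to the abelian part $B^2$ of the reduction of
$B'$ is $(1-V,V-1)$, where $V$ is the Verschiebung. This kills $\mu_\ell$, on which
$V=1$. By the rigidity of groups of multiplicative type, $(\pi_1^*-\pi_2^*)H$ lies
in the formal torus, that is, in $B'^{(\ell)}$. It also lies in $B'^{(q)}$, so it is
zero. This contradicts \eqref{eqIhara}.
\end{proof}

From here to the end of Section \ref{sIsog}, let $\ell=2$ and assume the hypothesis
of Theorem \ref{thmB}. After interchanging $p$ and $q$ if necessary, we are in one
of three cases:
\begin{itemize}
\item[(a)] $p\equiv3\pmod4$;
\item[(b)] $p=2$ and $q\equiv1\pmod4$;
\item[(c)] $p\equiv5\pmod8$ and $q\equiv1\pmod4$.
\end{itemize}
In each case $L(J_0(p))=0$. So $J$ is toric at $q$, and (R2) gives
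\begin{equation}\label{eqB}
X(B)=M_p(J),\qquad Y(B)=M_p(J)^*,\qquad\Phi_q(B)=\Phi_p(J).
\end{equation}

\begin{prop}\label{propSplit}
In cases \textup{(a)} and \textup{(b)}, both $A$ and $B$ are $p$-split, and
$\iota_p$ is an isomorphism $Y(A)\to M_p(J)=X(B)$. In case \textup{(c)}, both $A$
and $B$ are $\mu$-split. In all cases, $Y(J)\to Y(A)$ is surjective.
\end{prop}

\begin{proof}
Since $\hat A\subset J$, Proposition \ref{propTrans} shows that $\hat A$, and hence
$A$, is split as stated.

In cases (a) and (b), we have $\Theta_p(J)=\Theta_p(B)$, because $J_0(q)$ has good
reduction at $p$. By (R2), the two discriminants in Lemma \ref{lemIndex} are
interchanged when $J$ is replaced by $B$. So $\delta_p(B)=\delta_p(J)=1$. Next,
$L_p(\hat A)=L_p(J)$, since both are saturated of the same rank. Therefore
$$Y(A)\cong L(A)/L_p(A)\cong M_p(\hat A)=M_p(J).$$
The map $Y(J)\to M_p(J)$ is surjective, being dual to the injection
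$J^{(p)}\to J[\fe^\infty]/J^{(q)}$. Hence so is $Y(J)\to Y(A)$.

In case (c), $J$ is itself $\mu$-split, and $L(J)\to L(A)$ is surjective. So
$Y(J)\to Y(A)$ is surjective. A non-zero point of $B^{(\mu)}\cap B^{(q)}$ killed by
$\fm$ would be fixed by $D_2$ and $D_q$. It would be rational by (G), contrary to
Proposition \ref{propMuB}.
\end{proof}

\begin{lem}\label{lemPhi}
The groups $\Phi_q(A)$ and $\Phi_q(B)$ are both trivial in case \textup{(b)}, and
both of order $2$ in case \textup{(c)}. In case \textup{(a)}, put $e=\gcd(4,q-1)$.
Then
$$
\Phi_q(A)\cong\Z/em_p,\qquad\Phi_q(B)\cong\Z/em_q,
$$
and the following hold.
\begin{itemize}
\item[(1)] The image of $c_q$ generates $\Phi_q(A)$.
\item[(2)] On both groups $T_s=s+1$. The pair $(U_p,U_q)$ acts on $\Phi_q(A)$ as
$(-1,1)$. It acts on $\Phi_q(B)$ as $(-1,1)$ if $e=4$, and as $(1,-1)$ if $e=2$.
\item[(3)] If $q$ is odd and $z$ is an $\F_p$-rational supersingular point of
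$X_0(q)$, then the characteristic function of $z$ has order $2m_q$ in $\Phi_q(B)$.
\end{itemize}
\end{lem}

\begin{proof}
By (R1), the image of $Y(J_0(q))^2$ in $Y(J)$ is saturated, so it is the kernel of
the surjection $Y(J)\to Y(A)$. Thus $\Phi_q(A)$ is the cokernel of
$\Phi_q(J_0(q))^2\to\Phi_q(J)$. In all three cases the weights for $J$ at $q$ are
odd, so $\Phi_q(J)=\Z_2/\frac{(p+1)(q-1)}{12}$. If $q\not\equiv1\pmod4$, this is
$\Phi_q(A)$. If $q\equiv1\pmod4$, both degeneracy maps are multiplication by $p+1$
in the coordinates \eqref{eqPhi}, so $\Phi_q(A)=\Z_2/(p+1)$. As $U_p=-W_p$ on $A$,
the assertions about $A$ follow.

For $B$ we compute $\Phi_p(J)$, whose mass is $(p-1)(q+1)/12$. In case (c), and in
case (a) with $e=2$, the weights are odd and \eqref{eqPhi} gives everything. If $N$
is even, the mass has $2$-adic valuation $-1$, and exactly one point has even
weight, namely $2$. So the group is trivial.

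In case (a) with $e=4$, the mass is a $2$-adic unit. There are exactly two points
$z_1,z_2$ of even weight, both of weight $2$. They are given by the curve $E$ with
$j=1728$ and the two eigenlines of its automorphism $i$ on $E[q]$. So the group has
order $4$, and
$$
f\mapsto f(z_1)-f(z_2)+2\sum_{z\neq z_1,z_2}f(z)
$$
identifies it with $\Z/4$. (This map kills constants because the number of points of
odd weight is even.) Frobenius anticommutes with $i$, so it interchanges $z_1$ and
$z_2$. So does $W_q$. Hence $U_p=W_q=-1$ on this group. An $\F_p$-rational point is
different from $z_1$ and $z_2$, so its characteristic function maps to $2$.
\end{proof}

\section{Ribet isogenies}\label{sIsog}

We now prove Theorem \ref{thmB}. A Ribet isogeny $\pi$ gives an inclusion
$L(A)\subset L(B)$ of index $[X(B):X(A)]\,[Y(B):Y(A)]$. By Lemma \ref{lemPhi},
$\#\Phi_q(A)/\#\Phi_q(B)=m_p/m_q$. So there is $k\in2^\Z$ such that
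\begin{equation}\label{eqk}
[X(B):X(A)]=km_p,\quad [Y(B):Y(A)]=km_q,\quad \#\ker(\pi)_\fm=k^2m_pm_q.
\end{equation}
Let $\bar c_r$ be the $2$-primary component of the image of $c_r$ in $A$.

\begin{lem}\label{lemCusp}
In case \textup{(a)}, the subgroup $Y(A)/X(A)$ of
$A^{(p)}\cong X(A)\otimes\Q_2/\Z_2$ is generated by $\bar c_q$.
\end{lem}

\begin{proof}
At the odd prime $p$, the point $\bar c_q$ reduces into the identity component,
which is a torus. So $\bar c_q\in A^{(p)}$. By the rigid uniformization of $A$ at
$q$, the image of a rational torsion point in $X(A)\otimes\Q_2/\Z_2$ lies in
$Y(A)/X(A)=\Phi_q(A)$ and is, up to sign, its specialization. Now use Lemma
\ref{lemPhi}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}\textup{(i)}]
By quadratic reciprocity, $N$ is exceptional if $p\equiv q\equiv7\pmod8$. So we may
label the primes so that one of (a), (b), (c) holds and $m_q=1$. Then $k\geq1$ in
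\eqref{eqk}, which gives the lower bound. We construct the isogeny by Lemma
\ref{lemRigid}.

\emph{Even $N$.} Here $X(B)=Y(B)$, and we take $\alpha=\iota_p$. The resulting
kernel is $Y(A)/X(A)$. It is trivial in case (b). In case (a) it is
$\langle\bar c_q\rangle\cong\Z/m_p$.

\emph{Case \textup{(a)} with $q$ odd.} By Proposition \ref{propTrans}(i), the
modules $M_q(J)$ and $M_p(J)$ are cyclic. Hence $X(A)$, which is a quotient of
$M_q(J)$, and $Y(A)\cong X(B)$ are free of rank one over $\T_\fm$. Write
$X(A)=tY(A)$. Then $\T_\fm/(t)\cong\Z/em_p$ is non-zero, so $\fm\T_\fm=(2,t)$ and
$\T_\fm=\Z_2[t]$. This ring is Gorenstein, so $Y(B)=X(B)^*$ is free as well.

Let $\alpha\colon Y(A)\to Y(B)$ be any isomorphism. By Lemma \ref{lemPhi}(2), the
annihilator of $\Phi_q(B)\cong\Z/e$ is $(e,t)$. Thus $\alpha^{-1}X(B)=(e,t)Y(A)$.
By Lemma \ref{lemCusp}, the resulting kernel is
$\langle e\bar c_q\rangle\cong\Z/m_p$.

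\emph{Case \textup{(c)}.} Write $L(J)=L_\mu\oplus L_q$, and consider
$L'=L_\mu+\nu_qL_\mu$. It is a Hecke submodule containing $L_\mu$, so it is stable
under $D_2$. It is also stable under inertia at $q$. Since $2$ is inert in
$\Q(\sqrt p)$, it is $G_\Q$-stable by (G). In particular,
\begin{equation}\label{eqKey}
\nu_pL_\mu\subset L_\mu+\nu_qL_\mu .
\end{equation}

The module $L_\mu(A)$ is the torsion-free new quotient of $L_\mu$. As $q$ is not
exceptional, $\iota_p\colon L_\mu\to M_p(J)$ is surjective. Comparing ranks, it
induces an isomorphism $L_\mu(A)\cong X(B)$. We also have
$\nu_q\colon L_\mu(A)\cong X(A)$. Let $\alpha=\iota_p\nu_q^{-1}$, extended
$\Q$-linearly, so that $\alpha X(A)=X(B)$.

We claim that $\alpha Y(A)\subset Y(B)$. Let $(\ ,\ )$ be the Weil pairing on
$L(J)$. Up to sign, $(v,\nu_rx)$ is the monodromy pairing of $\iota_rv$ and
$\iota_rx$, so it is symmetric in $v$ and $x$. By Proposition \ref{propSplit}, an
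element of $Y(A)$ is the image of some $\nu_qv\in L_q$ with $v\in L_\mu\otimes\Q$,
and $\alpha$ sends it to $\iota_pv$. Given $x\in L_\mu$, use \eqref{eqKey} to choose
$x'\in L_\mu$ with $\nu_px\equiv\nu_qx'$ modulo $L_\mu$. As $L_\mu$ is isotropic,
$$
(v,\nu_px)=(v,\nu_qx')=(x',\nu_qv)\in\Z_2 .
$$
Thus $\iota_pv$ pairs integrally with $\iota_pL_\mu=M_p(J)$, which proves the claim.
Both component groups have order $2$, so $\alpha Y(A)=Y(B)$. The resulting kernel is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}\textup{(ii)}]
Suppose $k\leq1$ in \eqref{eqk}.

First assume that some exceptional prime is $\equiv7\pmod 8$, and call it $p$. We
are in case (a), with $q$ odd and $m_p\geq2$. By quadratic reciprocity, $-p$ is a
square modulo $q$. The Frobenius of a supersingular curve over $\F_p$ has square
$-p$, so it has an eigenline on the $q$-torsion. This gives an $\F_p$-rational
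supersingular point of $X_0(q)$. Its characteristic function defines $v\in Y(B)$
with $U_pv=v$.

Since $k\leq1$, we have $m_qv\in Y(A)$. Its class in $\Phi_q(A)$ is killed by $2$,
because $U_p=-1$ there. Its class in $\Phi_q(B)$ is non-zero, by Lemma
\ref{lemPhi}(3). As $\Phi_q(A)$ is a cyclic $2$-group, it follows that
$\Phi_q(A)\to\Phi_q(B)$ is injective. If $e=4$, this is impossible because the
orders are $4m_p$ and $4$. If $e=2$, it is impossible because $\Phi_q(A)$ has an
element of order $4$, while $U_p$ acts as $-1$ on the source and as $1$ on the
target.

Otherwise there is an exceptional prime $q\equiv1\pmod8$. Then $q$ is a square
modulo $p$, so $p\not\equiv7\pmod8$, since $p$ would be exceptional. Thus
$p\equiv\pm3\pmod8$ and $m_p=m_q=1$, so $k=1$ and $X(A)=X(B)$. But $X(A)$ is cyclic
by Proposition \ref{propTrans}(i), and $X(B)=M_p(J)$ is not cyclic by Proposition
\ref{propNoncyclic}.
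\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}\textup{(iii)}]
Here $L(J)=L(A)$. Apply Lemma \ref{lemRigid} to
$\iota_p\colon Y(A)\cong X(B)\subset Y(B)$. The first summand of the kernel is
$\langle\bar c_q\rangle\cong\Z/2m_p$, by Lemma \ref{lemCusp}. The second is the
subgroup of $A^{(q)}$ which $\iota_p$ identifies with $M_p(J)^*/M_p(J)$. By the same
lemma with $p$ and $q$ interchanged, it is $\langle\bar c_p\rangle\cong\Z/2m_q$. The
kernel is stable under $W_q=-U_q$, and $c_p$, $c_q$, $W_qc_p$ generate the cuspidal
divisor group. So the kernel is the whole $2$-primary part of $\cC$.
\end{proof}

\section{Hecke algebras of levels $65$ and $91$}

We now prove Theorem \ref{thmA}. Here $A=J$, and we complete at each maximal ideal
$\fn$ of $\T$ in turn. Identify the rational Tate modules of $J$ and $B$ by a Ribet
isogeny $\varphi$.

Let $K\subset J$ be a finite $\T[G_\Q]$-submodule. Suppose that for every $\fn$ some
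$\alpha_\fn\in(\T_\fn\otimes\Q)^\times$ carries the $\fn$-adic Tate module of $J/K$
onto that of $B$. We may take $\alpha_\fn=1$ for almost all $\fn$, and then the
$\alpha_\fn$ define an invertible fractional ideal of $\T$. If it has a generator
$\alpha$, then $\alpha\varphi$ induces an isomorphism $J/K\to B$. So it suffices to
find the $\alpha_\fn$ and to show that $\Pic(\T)=0$.

\subsection*{The case $N=65$}
Let $K\cong\Z/7$ be the $7$-primary part of $\cC$. By \cite[Thm.~1.1]{KP18},
$\alpha_\fn$ exists for every $\fn$ of odd residue characteristic. By
\cite[\S3]{KP18}, all such $\fn$ are principal, and $\fm$ is the only other maximal
ideal. The level $65$ is not exceptional and $m_5=m_{13}=1$, so $\alpha_\fm$ exists
by Theorem \ref{thmB}(i). Every class in $\Pic(\T)$ contains an ideal prime to $2$,
which is a product of principal maximal ideals. Hence $J_0(65)/K\cong J^{65}$.

\subsection*{The case $N=91$}
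The table of newforms of level $91$ \cite{LMFDB} exhibits $\T$ as an order in
$$
\tT=\Z\times\Z\times\Z[\sqrt2]\times\Z[\theta],\qquad\theta^3-\theta^2-4\theta+2=0,
$$
with
$$
T_2=(-2,0,\sqrt2,\theta),\qquad U_7=(-1,1,1,-1),\qquad U_{13}=(-1,1,-1,1).
$$
The first coordinate of $T_3$ is $0$. The ring $\Z[\theta]$ is the maximal order of
the cubic field of discriminant $316$, and has class number one.

Using the elements $(1\pm U_7)(1\pm U_{13})$ and $(1+U_7)T_2$, we see that $\T$
contains the ideal $\ff=(4,4,2\sqrt2,4)\tT$. Therefore $\Pic(\T)$ is the quotient of
$(\tT/\ff)^\times$ by the images of $\tT^\times$ and $(\T/\ff)^\times$. The units
$-1$, $-1$ and $1+\sqrt2$ generate the first three factors of $(\tT/\ff)^\times$.
The group $(\T/\ff)^\times$ surjects onto the fourth factor, because $\T$ surjects
onto $\Z[\theta]$. So $\Pic(\T)=0$. Note also that $\T_\fn$ is a discrete valuation
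ring if $2\notin\fn$.

The level $91$ is not exceptional and $m_7m_{13}=2$. The full component groups of
$J$ at $7$ and $13$ have orders $28$ and $8$, and the order of $c_7$ is divisible by
$7$, by \eqref{eqPhi}. Let $K\cong\Z/14$ be the sum of the group of order $2$ from
Theorem \ref{thmB}(i) and a subgroup of order $7$ of $\cC$. Then $\alpha_\fm$
exists. Let $\bar\rho$ be the residual representation at an ideal $\fn\neq\fm$.

\emph{Residue characteristic $2$.} Only one maximal ideal above $2$ does not contain
$T_2$, namely $\fm$. So $T_2\in\fn$ and $\T/\fn=\F_2$. Then inertia at $2$ has image
of order $3$ in $\mathrm{GL}_2(\F_2)=S_3$ \cite[Thm.~2.6]{Edixhoven}. Inertia at $7$
and $13$ is unipotent, so $\bar\rho$ cuts out a cubic field of discriminant $\pm4d$
with $d\mid91$. No cubic field has discriminant $\pm4$, $\pm28$ or $\pm52$. Hence
$\bar\rho$ is ramified at $7$ and $13$, and has image $S_3$.

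Choose the inertia groups at $7$ and $13$ so that their images are different. Then
$$
\nu_7\nu_{13}+\nu_{13}\nu_7=\mathrm{tr}(\nu_7\nu_{13})\in\T_\fn^\times .
$$
It follows that the $\fn$-adic Tate modules of $J$ and $B$ both have the form
$L_{13}\oplus\nu_7L_{13}$, with $L_7=\nu_7L_{13}\cong L_{13}$. By (R2),
$L_{13}(B)\cong L_7(J)\cong L_{13}(J)$. This isomorphism provides $\alpha_\fn$.

\emph{Odd residue characteristic $\ell$.} If $\bar\rho$ is irreducible, all stable
lattices are homothetic, so $\alpha_\fn$ exists. Otherwise, by semistability, the
constituents of $\bar\rho$ are the trivial and cyclotomic characters, so
$T_2-3\in\fn$. The coordinates of $T_2-3$ have absolute norms $5,3,7,8$. The prime
$5$ is excluded by the value of $T_3$. This leaves one ideal above $3$ and one above
$7$, each with $\T_\fn=\Z_\ell$.

In both cases the homothety classes of stable lattices form a segment in the
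Bruhat--Tits tree, traversed in one direction by dividing by subgroups $\Z/\ell$.
The interior vertices have semisimple reduction. At the two ends the reduction has a
unique proper non-zero submodule, which is $\Z/\ell$ at one end and $\mu_\ell$ at
the other.

Let $\ell=7$. Then $U_{13}=-1$, so Frobenius at $13$ acts modulo $7$ as $1$ on
$L_{13}$ and as $-1$ on the quotient. A subgroup $\Z/7$ therefore lies in the toric
part at $13$, and dividing by it multiplies $\#\Phi_{13}$ by $7$. Hence
$\#\Phi_{13}$ determines the vertex. It equals $7$ for $J/K$, and also for $B$ by
(R2). So $\alpha_\fn$ exists.

Let $\ell=3$. Then $\Phi_{13}=0$ for both $J$ and $B$, so $\nu_{13}$ is non-zero
modulo $3$ on both lattices. Thus each lattice is an end of the segment, and the
unique submodule of its reduction is the toric line at $13$. A submodule $\mu_3$
would lie in the multiplicative part at $3$, since the \'etale quotient is
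unramified. This is excluded by Proposition \ref{propMu} for $J$, and by Proposition
\ref{propMuB} for $B$. So the two lattices lie at the same end, and $\alpha_\fn$
exists.

Hence $J_0(91)/K\cong J^{91}$. The other levels without oldforms have
$\dim B\leq3$, and for them \eqref{eqOgg} is known; see \cite{GoRo,GM} and
\cite[Table~1]{Yoo}. This completes the proof of Theorem \ref{thmA}.\qed

\end{document}
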